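\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=380pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,lmodern,eucal}
\usepackage[shortlabels]{enumitem}
\usepackage[arrow,matrix,tips]{xy}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\renewcommand{\O}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\rs}{\overline}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\newcommand{\rcat}{\mathrm{r}\mathcal{C}\mathrm{at}/\!/\C}
\newcommand{\hcon}{\mathrm{jr}\mathcal{C}\mathrm{at}/\!/_{\!h}\,\C}
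\newcommand{\partc}{\mathrm{p}\mathcal{C}\mathrm{at}_c(\C)}
\newcommand{\parte}{\mathrm{pe}\mathcal{C}\mathrm{at}_c(\C)}

\begin{document}
\title[The \'etale groupoid--pseudogroup correspondence via germs]{A short proof of the generalised\\ \'etale groupoid--pseudogroup correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a join restriction category with local glueings. Cockett and Garner proved that source-\'etale partite internal categories in $\C$ are equivalent to join restriction categories hyperconnected over $\C$, and that these are the fixpoints of an adjunction between all partite internal categories and all restriction categories over $\C$.

We give a short proof of both results from the definitions. One formula, which extends an equivariant family of maps to an object of germs, supplies the pullbacks, the structure maps and the cofunctors that are needed. Their axioms then reduce to the familiar rule for multiplying germs. No sheaf theory is used.
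\end{abstract}
\maketitle

\section{Introduction}

When a monoid acts on a space by partial continuous maps, its germs form a topological category. The germ $[f,z]$ is an arrow from $z$ to $fz$, and arrows are multiplied by the rule
\begin{equation}\label{eq:classical1}
[g,fz]\cdot[f,z]=[gf,z].
\end{equation}
In the other direction, the partial sections of the source map of a topological category form a monoid. If $\tau$ is the target map, their product is
\begin{equation}\label{eq:classical2}
(t\ast s)(z)=t(\tau s(z))\cdot s(z).
\end{equation}
In both cases associativity can be read off from the formula.

The invertible versions of these constructions give the correspondence between \'etale groupoids and complete pseudogroups, established by Resende~\cite{Res} and made functorial by Lawson and Lenz~\cite{LL}. Cockett and Garner~\cite{CG} extended it to non-invertible arrows, to many objects, to the cofunctors of~\cite{HM,Ag}, and to a wide class of base categories in place of topological spaces. Their main result is the following; all terms are defined below.

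\begin{Thm*}
For every join restriction category $\C$ with local glueings, there is an equivalence
\[
\parte\simeq\hcon .
\]
Here the left side consists of source-\'etale partite internal categories in $\C$ and cofunctors, and the right side of join restriction categories hyperconnected over $\C$ and lax-commutative triangles.
\end{Thm*}

They deduce it from a stronger statement, in which the conditions on the objects are dropped.

\begin{Thm*}
For every such $\C$, there is an adjunction
\[
\xymatrix@C+1em{
\partc \ar@<-4.5pt>[r]_-{\Phi} \ar@{}[r]|-{\bot} & \rcat \ar@<-4.5pt>[l]_-{\Psi}
}
\]
between partite internal categories in $\C$ and restriction categories over $\C$. Its fixpoints are the objects of $\parte$ and of $\hcon$, and both functors take values in the fixpoints.
\end{Thm*}

The objects of $\C$ need not have points, and so~\eqref{eq:classical1} and~\eqref{eq:classical2} are not directly available. The proof in~\cite{CG} first develops a theory of bases, composites and pullbacks of local homeomorphisms, and then a correspondence between local homeomorphisms and sheaves. It verifies functoriality and associativity by transporting sections through diagrams of iterated pullbacks. Our aim is to prove both theorems, in full, by an argument close to the classical one. There are three ingredients.

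\textbf{Partial elements}. We treat any map $Z\to A$ as a partially defined element of $A$, and allow a product $b\cdot a$ whenever the source of $b$ is a \emph{restriction} of the target of $a$. Then~\eqref{eq:classical2} makes sense as written, and the properties of $\Phi$ follow by substitution.

\textbf{One extension formula}. We glue a hom-set into an object of germs. A single formula (Lemma~\ref{lem:ext}) constructs the pullbacks of this object and also the maps out of them. Its only hypothesis is that a family of maps is equivariant for the action of restriction idempotents. Since every element is locally a germ, equations need only be tested on germs.

\textbf{One variable at a time}. We define the product~\eqref{eq:classical1} by extending first in $f$ and then in $g$. Thus we never compose local homeomorphisms, or compute an atlas on an object of composable pairs or triples, or compare an atlas with composition.

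The fixpoints can then be found directly, without passing through sheaves.

The functors $\Phi$ and $\Psi$ are those of~\cite{CG}, as is the plan of reaching the equivalence through the adjunction. So too are the atlases that we glue, which come from the calculus of Fourman and Scott~\cite{FS}; glueing in this generality goes back to Grandis~\cite{Gr}. Our extension formula is a common generalisation of two formulae in the proofs of~\cite[Lemmas~3.4 and~3.18]{CG}, and the use of generalised elements is the standard Yoneda technique. What we contribute is an arrangement of the argument in which the rest of the apparatus is not needed. No result of~\cite{CG} is assumed.

Our model for the calculations is the groupoid of germs, for which see~\cite{Ex,MR}. Machado and de~Castro~\cite{MdC} extend that construction to actions of restriction semigroups, and Kudryavtseva~\cite{Ku} uses germs to obtain an adjunction between preBoolean restriction semigroups and ample categories with cofunctors. Lawson~\cite{La} gives a related adjunction using filters. These works concern topological spaces and argue with their points; we know of no proof over an arbitrary base other than that of~\cite{CG}.

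The paper is arranged as follows. Section~\ref{sec:background} fixes definitions and notation. Section~\ref{sec:germs} constructs objects of germs and proves their universal property. In Section~\ref{sec:main} we construct $\Phi$, then its left adjoint $\Psi$, and finally identify the fixpoints.

\section{Background}\label{sec:background}

\subsection{Restriction categories}

\begin{Defn}\cite{CL}
A \emph{restriction category} is a category in which each map $f\colon X\to Y$ is given an endomorphism $\bar f$ of $X$, such that
\[
f\bar f=f,\qquad \bar f\bar g=\bar g\bar f,\qquad \rs{g\bar f}=\bar g\bar f,\qquad \bar gf=f\rs{gf}
\]
whenever the composites exist. The maps $\bar f\colon X\to X$ form the set $\O(X)$ of \emph{restriction idempotents}. We call $f$ \emph{total} if $\bar f=1$, write $f\le g$ if $f=g\bar f$, and call parallel maps $f,g$ \emph{compatible} if $f\bar g=g\bar f$. A \emph{restriction functor} is a functor $P$ with $P\bar f=\rs{Pf}$. It is \emph{hyperconnected} if each $\O(X)\to\O(PX)$ is bijective.
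\end{Defn}

We use the following elementary facts~\cite{CL} without comment. The relation $\le$ is a partial order, preserved by composition, restriction and restriction functors. If $f\le g$ and $\bar f=\bar g$, then $f=g$. The set $\O(X)$ consists of the maps below $1_X$, and composition in it is meet. Lastly, $\rs{gf}=\rs{\bar gf}\le\bar f$, with equality if $g$ is total.

For $e\in\O(X)$ and $x\colon Y\to X$ we put $e^x=\rs{ex}\in\O(Y)$. Then
\[
ex=xe^x,\qquad (e^x)^y=e^{xy},\qquad (e_1e_2)^x=e_1^xe_2^x .
\]

\begin{Defn}\cite{CCG}
A \emph{join restriction category} is a restriction category in which every family of pairwise compatible maps has a join, and precomposition preserves these joins.
\end{Defn}

Restriction and postcomposition then preserve joins as well~\cite[Proposition~2.14]{CCG}, and hence so does $e\mapsto e^x$. Any family with an upper bound is compatible. Other families will be shown compatible by the next lemma.

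\begin{Lemma}\label{lem:compat}
Let $\kappa_n\colon Z\to B$ and $e_n\in\O(Z)$ satisfy $\kappa_me_me_n=\kappa_ne_me_n$ for all $m,n$. Then the maps $\kappa_ne_n$ are pairwise compatible.
\end{Lemma}
\begin{proof}
Since $\rs{\kappa_ne_n}\le e_n$, we have $\kappa_me_m\rs{\kappa_ne_n}=\kappa_ne_me_n\rs{\kappa_ne_n}=\kappa_ne_me_n$, which is symmetric in $m$ and $n$.
\end{proof}

\subsection{Local homeomorphisms}

\begin{Defn}\cite{CG}
In a join restriction category, $p$ is a \emph{partial isomorphism}, with \emph{partial inverse} $s$, if $sp=\bar p$ and $ps=\bar s$. A \emph{local homeomorphism} is a total map which is a join of partial isomorphisms. A \emph{partial section} of a total map $p$ is a map $s$ with $ps\le 1$, or equivalently $ps=\bar s$.

A \emph{local atlas} on $X$ is a family $\varphi_{mn}\in\O(X)$, indexed by pairs of elements of a set, with $\varphi_{mn}=\varphi_{nm}$ and $\varphi_{nl}\varphi_{mn}\le\varphi_{ml}$. A \emph{glueing} of it is a local homeomorphism $p=\bigvee_np_n\colon A\to X$, where the $p_n$ have partial inverses $s_n$ with $p_ns_m=\varphi_{mn}$. The category \emph{has local glueings} if every local atlas has a glueing.
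\end{Defn}

From now on, $\C$ is a locally small join restriction category with local glueings.

\begin{Lemma}\label{lem:local}
Let $p=\bigvee_np_n\colon A\to X$ be a local homeomorphism, where $p_n$ has partial inverse $s_n$.
\begin{enumerate}[(i)]
\item The $s_n$ are partial sections of $p$, and are jointly epimorphic.
\item For any $a\colon Z\to A$, the idempotents $e_n=\rs{p_na}$ satisfy
\[
\textstyle\bigvee_ne_n=\bar a,\qquad ae_n=s_npa\,e_n,\qquad e_me_n\le\rs{p_ms_npa}.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $p_n=p\,\rs{p_n}$ and $\rs{p_n}=s_np_n$. So $ps_n=ps_np_ns_n=p_ns_n=\rs{s_n}$ and $1=\bar p=\bigvee_ns_np_n$, which give (i). For (ii), we have $\bigvee_ne_n=\rs{pa}=\bar a$ and $ae_n=\rs{p_n}a=s_np\,\rs{p_n}a=s_npa\,e_n$. Hence $e_me_n=\rs{p_mae_n}=\rs{p_ms_npa}\,e_n$.
\end{proof}

\subsection{Partial elements}

We call a map $Z\to A$ in $\C$ an \emph{element} of $A$. Elements appearing in the same formula have the same domain $Z$.

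By a pullback we mean an ordinary pullback in $\C$. Suppose that total maps $p\colon A\to X$ and $x\colon Y\to X$ have a pullback $A\times_XY$. Its two projections have the same restriction $e$ and are unchanged by precomposition with $e$. So $e=1$, and the projections are total.

If $a$ and $y$ are elements with $pa\le xy$, then $pa=xy\bar a$. We write
\[
\pair{a,y}\colon Z\to A\times_XY
\]
for the element with components $a$ and $y\bar a$. It has restriction $\bar a$, and satisfies $\pair{a,y}z=\pair{az,yz}$ for all $z\colon Z'\to Z$.

\section{The theory of germs}\label{sec:germs}

Throughout this section we fix objects $i,j$ of a small restriction category $\A$, an object $X\in\C$, and a monoid homomorphism $d\colon\O(i)\to\O(X)$. The letters $f,g,h,l$ range over $\A(i,j)$.

\subsection{Objects of germs}

\begin{Defn}
A family of maps $\kappa_f\colon X\to B$ is \emph{$d$-equivariant} if $\kappa_{fe}=\kappa_fd(e)$ for all $f$ and all $e\in\O(i)$. We also put
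\[
\varphi_{fg}=\bigvee_{h\le f,g}d(\bar h)\in\O(X).
\]
\end{Defn}

Note that $\varphi_{fg}\le\varphi_{ff}=d(\bar f)$.

\begin{Lemma}\label{lem:atlas}
The family $\varphi$ is a local atlas. If $\kappa$ is $d$-equivariant, then $\kappa_f\varphi_{fg}=\kappa_g\varphi_{fg}$.
\end{Lemma}
\begin{proof}
Symmetry is clear. If $h\le f,g$ and $h'\le g,l$, then $h\rs{h'}=g\bar h\,\rs{h'}=h'\bar h$ lies below $f$ and $l$ and has restriction $\bar h\,\rs{h'}$. So $\varphi_{gl}\varphi_{fg}\le\varphi_{fl}$. For $h\le f$ we have $\kappa_fd(\bar h)=\kappa_h$. So $\kappa_f\varphi_{fg}=\bigvee_{h\le f,g}\kappa_h$, which is symmetric in $f$ and $g$.
\end{proof}

\begin{Defn}
The \emph{object of germs} of $d$ is a chosen glueing $\sigma=\bigvee_fp_f\colon E\to X$ of $\varphi$. We write $s_f$ for the partial inverse of $p_f$, and call $s_fz$ the \emph{germ} of $f$ at an element $z$ of $X$.
\end{Defn}

Thus $p_gs_f=\varphi_{fg}$ and $\sigma s_f=\rs{s_f}=d(\bar f)$. Lemma~\ref{lem:local}(ii) says that every element $a$ of $E$ is locally a germ: the idempotents $e_f=\rs{p_fa}$ satisfy
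\begin{equation}\label{eq:local}
\textstyle\bigvee_fe_f=\bar a,\qquad ae_f=s_f\sigma a\,e_f,\qquad e_fe_g\le\varphi_{fg}^{\sigma a}.
\end{equation}
The family $s$ is itself $d$-equivariant. Indeed, for $a=s_{fe}$ we have $e_f=\varphi_{fe,f}=d(\bar fe)=\bar a$, and so~\eqref{eq:local} gives $s_{fe}=s_fd(\bar fe)=s_fd(e)$.

\subsection{Extension and pullback}

A total map $x\colon Y\to X$ yields a monoid homomorphism $d^x\colon\O(i)\to\O(Y)$ with $d^x(e)=d(e)^x$. The local atlas of $d^x$ is $\varphi^x_{fg}$.

\begin{Lemma}\label{lem:ext}
Let $x\colon Y\to X$ be total and let $\kappa_f\colon Y\to B$ be a $d^x$-equivariant family. For all elements $a$ of $E$ and $y$ of $Y$ with $\sigma a=xy$, the join
\[
\hat\kappa(a,y)=\bigvee_f\kappa_f\,y\,\rs{p_fa}
\]
exists. Moreover, $\hat\kappa(a,y)z=\hat\kappa(az,yz)$ and $\hat\kappa(s_fx,\varphi_{ff}^x)=\kappa_f$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:atlas} for $d^x$, we have $\kappa_f\varphi^x_{fg}=\kappa_g\varphi^x_{fg}$, and so $\kappa_fy\varphi_{fg}^{xy}=\kappa_gy\varphi_{fg}^{xy}$. Since $e_fe_g\le\varphi_{fg}^{xy}$ by~\eqref{eq:local}, the join exists by Lemma~\ref{lem:compat}. The first equation holds because $\rs{p_fa}\,z=z\,\rs{p_faz}$. For the second, $\rs{p_gs_fx}=\varphi^x_{fg}\le\varphi^x_{ff}$, so that
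\[
\textstyle\hat\kappa(s_fx,\varphi_{ff}^x)=\bigvee_g\kappa_g\varphi^x_{fg}=\bigvee_g\kappa_f\varphi^x_{fg}=\kappa_fd^x(\bar f)=\kappa_f.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:germs}
\begin{enumerate}[(i)]
\item For each $d$-equivariant family $\kappa_f\colon X\to B$ there is a unique $K\colon E\to B$ with $Ks_f=\kappa_f$ for all $f$.
\item The map $\sigma$ has a pullback along every total $x\colon Y\to X$. For each $d^x$-equivariant family $\kappa_f\colon Y\to B$ there is a unique $K\colon E\times_XY\to B$ with $K\pair{s_fx,1}=\kappa_f$ for all $f$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (i), apply Lemma~\ref{lem:ext} with $x=1$ and take $K=\hat\kappa(1_E,\sigma)$. Uniqueness is Lemma~\ref{lem:local}(i).

For (ii), let $\sigma'\colon E'\to Y$ be the object of germs of $d^x$, with partial sections $r_f$. The family $s_fx$ is $d^x$-equivariant, so (i) gives $\rho\colon E'\to E$ with $\rho r_f=s_fx$. Since $\sigma\rho r_f=\varphi_{ff}x=x\varphi_{ff}^x=x\sigma'r_f$, the square
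\[
\xymatrix{E'\ar[r]^{\rho}\ar[d]_{\sigma'}&E\ar[d]^{\sigma}\\ Y\ar[r]_{x}&X}
\]
commutes. To see that it is a pullback, apply Lemma~\ref{lem:ext} to the $d^x$-equivariant family $r$. If $\sigma a=xy$, then $\bar a=\bar y$ and $e_f\le\varphi_{ff}^{xy}$, and~\eqref{eq:local} gives
\[
\textstyle\rho\,\hat r(a,y)=\bigvee_fs_f\sigma a\,e_f=a,\qquad
\sigma'\hat r(a,y)=\bigvee_f\varphi_{ff}^x\,y\,e_f=\bigvee_fy\,e_f=y.
\]
On the other hand, $\hat r(\rho,\sigma')r_f=\hat r(s_fx,\varphi^x_{ff})=r_f$ for all $f$, so that $\hat r(\rho,\sigma')=1$. Hence every element $w$ of $E'$ equals $\hat r(\rho w,\sigma'w)$, and the square is a pullback. Finally, $r_f=\pair{s_fx,1}$, so the last claim is (i) for $d^x$.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The categories of interest}

We state the definitions of~\cite[Section~5.1]{CG} in terms of elements.

\begin{Defn}
An object of $\rcat$ is a restriction functor $P\colon\A\to\C$ with $\A$ small. A map $(G,\gamma)\colon P\to Q$ consists of a restriction functor $G$ between the domains and a natural transformation $\gamma\colon QG\Rightarrow P$ with total components. Maps compose by pasting. The full subcategory $\hcon$ consists of those $P$ which are hyperconnected and whose domain is a join restriction category.
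\end{Defn}

\begin{Defn}
A \emph{partite internal category} $\bA$ in $\C$ consists of a set $I$ of \emph{components}, objects $A_i$ and $A_{ij}$, and maps
\[
A_i\xleftarrow{\ \sigma\ }A_{ij}\xrightarrow{\ \tau\ }A_j,\qquad
\eta\colon A_i\to A_{ii},\qquad
\mu\colon A_{jk}\times_{A_j}A_{ij}\to A_{ik}
\]
for $i,j,k\in I$, where $\sigma$ and $\tau$ are total and each $\sigma$ has pullbacks along all total maps. For elements with $\sigma b\le\tau a$ we write $b\cdot a=\mu\pair{b,a}$; the dot binds less tightly than composition in $\C$. We require that
\begin{gather}
\sigma\eta=1=\tau\eta,\qquad \sigma(b\cdot a)=\sigma a\bar b,\qquad \tau(b\cdot a)=\tau b,\tag{C1}\label{C1}\\
a\cdot\eta x=a,\qquad \eta y\cdot a=a\bar y,\tag{C2}\label{C2}\\
(c\cdot b)\cdot a=c\cdot(b\cdot a),\tag{C3}\label{C3}
\end{gather}
whenever $\sigma c\le\tau b$, $\sigma b\le\tau a$, $\sigma a\le x$ and $y\le\tau a$. We call $\bA$ \emph{source-\'etale} if each $\sigma$ is a local homeomorphism.
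\end{Defn}

\begin{Defn}
A \emph{cofunctor} $F\colon\bA\rightsquigarrow\bB$ consists of a function $i\mapsto Fi$ on components, total maps $F_i\colon B_{Fi}\to A_i$, and maps $F_{ij}\colon A_{ij}\times_{A_i}B_{Fi}\to B_{Fi,Fj}$. For elements with $\sigma a\le F_iy$ we write $F(a,y)=F_{ij}\pair{a,y}$. We require that
\begin{gather}
\sigma F(a,y)=y\bar a,\qquad F_j\tau F(a,y)=\tau a,\tag{F1}\label{F1}\\
F(\eta F_iy,y)=\eta y,\tag{F2}\label{F2}\\
F(b\cdot a,y)=F(b,\tau F(a,y))\cdot F(a,y),\tag{F3}\label{F3}
\end{gather}
whenever $\sigma b\le\tau a$ and $\sigma a\le F_iy$. The identity cofunctor has $Fi=i$, $F_i=1$ and $F(a,y)=a$. The composite $GF$ sends $i$ to $G(Fi)$, and has
\[
(GF)_i=F_iG_{Fi},\qquad (GF)(a,z)=G(F(a,G_{Fi}z),z).
\]
This defines the category $\partc$. Its full subcategory of source-\'etale objects is $\parte$.
\end{Defn}

\begin{Rk}\label{rk:strict}
Call an instance of one of these equations \emph{strict} if the inequalities assumed of its variables are equalities. The strict instances are the diagrams of~\cite[Section~5.1]{CG} evaluated at elements of their domains, so by the Yoneda lemma they hold just when those diagrams commute. They also imply the other instances. Indeed, both operations commute with precomposition:
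\[
(b\cdot a)z=bz\cdot az,\qquad F(a,y)z=F(az,yz).
\]
Precomposing an instance with the restriction of its leftmost variable therefore makes it strict, and changes neither side.

By~\eqref{C1} and~\eqref{F1}, the maps $\eta$, $\mu$ and $F_{ij}$ are automatically total. So our definitions agree with those of~\cite{CG}.
\end{Rk}

\subsection{The right adjoint}

\begin{Defn}
For $\bA\in\partc$, let $\Phi\bA$ have the components of $\bA$ as objects, and the partial sections of $\sigma\colon A_{ij}\to A_i$ as maps $i\to j$. Its identities are the maps $\eta$, and its composition and restriction are
\[
t\ast s=t\tau s\cdot s,\qquad \tilde s=\eta\bar s .
\]
Define $\pi_\bA\colon\Phi\bA\to\C$ by $i\mapsto A_i$ and $s\mapsto\tau s$. For a cofunctor $F\colon\bA\rightsquigarrow\bB$, define $\Phi F\colon\Phi\bA\to\Phi\bB$ by $i\mapsto Fi$ and $s\mapsto F(sF_i,1)$.
\end{Defn}

\begin{Prop}\label{prop:Phi}
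The assignments $\bA\mapsto\pi_\bA$ and $F\mapsto(\Phi F,(F_i)_i)$ define a functor $\Phi\colon\partc\to\rcat$ with values in $\hcon$.
\end{Prop}
\begin{proof}
\textbf{$\Phi\bA$ is a category}. The product $t\ast s$ is defined since $\sigma t\le1$. By~\eqref{C1} it is a partial section with $\tau(t\ast s)=\tau t\tau s$, and so $\rs{t\ast s}=\rs{t\tau s}$. By~\eqref{C3},
\[
(r\ast t)\ast s=(r\tau t\tau s\cdot t\tau s)\cdot s=r\tau t\tau s\cdot(t\tau s\cdot s)=r\ast(t\ast s).
\]
By~\eqref{C2}, for restriction idempotents $e$ of $\C$ we have
\begin{equation}\label{eq:idem}
s\ast\eta e=se\cdot\eta e=se,\qquad \eta e\ast s=\eta e\tau s\cdot s=s\,\rs{e\tau s}.
\end{equation}
Taking $e=1$ gives the unit laws.

\textbf{$\Phi\bA$ is a join restriction category}. By~\eqref{eq:idem} we have $t\ast\tilde s=t\bar s$, so the first three restriction axioms are inherited from $\C$. The fourth holds since $\tilde t\ast s=s\,\rs{t\tau s}=s\ast\widetilde{t\ast s}$. The equation $t\ast\tilde s=t\bar s$ also shows that order and compatibility are as in $\C$. A join in $\C$ of partial sections is a partial section, so $\Phi\bA$ has joins. Precomposition preserves them, because $\bigvee_n(t_n\ast s)\le(\bigvee_nt_n)\ast s$ and both sides have restriction $\bigvee_n\rs{t_n\tau s}$ in $\C$.

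\textbf{$\pi_\bA$ is a hyperconnected restriction functor}. We have seen that it preserves composition. The restriction idempotents of $i$ are the maps $\eta e$ with $e\in\O(A_i)$, and $\pi_\bA(\eta e)=e$. In particular, $\pi_\bA(\eta)=1$ and $\pi_\bA(\tilde s)=\bar s=\rs{\tau s}$.

\textbf{$(\Phi F,(F_i)_i)$ is a map of $\rcat$}. By~\eqref{F1}, $\Phi F(s)$ is a partial section with restriction $\rs{sF_i}$, and $y=\tau\Phi F(s)$ satisfies $F_jy=\tau sF_i$. The last equation is the naturality of the $F_i$. By~\eqref{F2}, $\Phi F(\eta e)=F(\eta F_ie^{F_i},e^{F_i})=\eta e^{F_i}$, so $\Phi F$ preserves identities and restriction. By~\eqref{F3},
\[
\Phi F(t\ast s)=F(tF_jy\cdot sF_i,1)=F(tF_jy,y)\cdot\Phi F(s)=\Phi F(t)\ast\Phi F(s).
\]

\textbf{$\Phi$ is a functor}. It clearly preserves identities. It preserves composites since $(GF)_i=F_iG_{Fi}$ and
\[
\Phi(GF)(s)=G(F(sF_iG_{Fi},G_{Fi}),1)=G(\Phi F(s)G_{Fi},1)=\Phi G(\Phi F(s)).\qedhere
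\]
\end{proof}

\subsection{The left adjoint}

Fix $P\colon\A\to\C$ in $\rcat$.

\begin{Defn}
The components of $\Psi P$ are the objects of $\A$, and its objects of objects are the $Pi$. Its source map $\sigma\colon E_{ij}\to Pi$ is the object of germs obtained from $\A(i,j)$ and $d=P\colon\O(i)\to\O(Pi)$. We put $\eta=s_{1_i}$. Using Proposition~\ref{prop:germs}, we define in turn $\tau\colon E_{ij}\to Pj$, auxiliary maps $\lambda_g\colon E_{ij}\to E_{ik}$ for $g\in\A(j,k)$, and $\mu\colon E_{jk}\times_{Pj}E_{ij}\to E_{ik}$ by
\[
\tau s_f=Pf,\qquad \lambda_gs_f=s_{gf},\qquad \mu\pair{s_g\tau,1}=\lambda_g .
\]
\end{Defn}

\begin{Prop}\label{prop:Psi}
These data are well defined and form a source-\'etale partite internal category. The assignments $i\mapsto i$ and $f\mapsto s_f$ define a restriction functor $u_P\colon\A\to\Phi\Psi P$ with $\pi_{\Psi P}u_P=P$.
\end{Prop}
\begin{proof}
\textbf{The data are well defined}. The families $f\mapsto Pf$ and $f\mapsto s_{gf}$ are $P$-equivariant, so $\tau$ and $\lambda_g$ exist. Since $\bar\tau s_f=s_f\rs{Pf}=s_f$ for all $f$, the map $\tau$ is total. For $e\in\O(j)$ we have
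\[
\lambda_{ge}s_f=s_{gef}=s_{gf\rs{ef}}=s_{gf}P\rs{ef}=\lambda_gs_f\,\rs{(Pe)\tau s_f}=\lambda_g(Pe)^\tau s_f .
\]
So $g\mapsto\lambda_g$ is $P^\tau$-equivariant, and $\mu$ exists. Each $\sigma$ is a local homeomorphism, and has the required pullbacks by Proposition~\ref{prop:germs}(ii). Precomposing the equation for $\mu$ with $s_fz$ gives the classical rule~\eqref{eq:classical1}:
\begin{equation}\label{eq:rule}
s_g(Pf)z\cdot s_fz=s_{gf}z .
\end{equation}

\textbf{The axioms hold}. Clearly $\sigma\eta=1=\tau\eta$. By Remark~\ref{rk:strict} we need only treat strict instances of the other axioms, so let $\sigma c=\tau b$ and $\sigma b=\tau a$, and put $z=\sigma a$. By~\eqref{eq:local}, the idempotents $\rs{p_fa}\;\rs{p_gb}\;\rs{p_hc}$ have join $\bar z$. Each side of each axiom commutes with precomposition, and is therefore the join of its composites with these idempotents. (For an axiom in fewer variables, use fewer factors.) So by~\eqref{eq:local} again we may assume that
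\[
a=s_fz,\qquad b=s_g(Pf)z,\qquad c=s_hP(gf)z .
\]
Now~\eqref{eq:rule} gives $b\cdot a=s_{gf}z$. This has source $\rs{P(gf)}z=z\bar b$ and target $P(gf)z=\tau b$, which proves~\eqref{C1}. Likewise, $a\cdot\eta z$ and $\eta\tau a\cdot a$ both equal $s_fz$, and both sides of~\eqref{C3} equal $s_{hgf}z$.

\textbf{$u_P$ is a restriction functor over $\C$}. We have $s_{1_i}=\eta$ by definition, $s_g\ast s_f=s_{gf}$ by~\eqref{eq:rule}, and $s_{\bar f}=\eta P\bar f=\widetilde{s_f}$ by equivariance. Finally, $\pi_{\Psi P}(s_f)=\tau s_f=Pf$.
\end{proof}

\begin{Thm}\label{thm:adj}
The maps $(u_P,1)\colon P\to\pi_{\Psi P}$ form the unit of an adjunction $\Psi\dashv\Phi$ between $\rcat$ and $\partc$.
\end{Thm}
\begin{proof}
Let $(G,\gamma)\colon P\to\pi_\bB$ be a map of $\rcat$. A cofunctor $F\colon\Psi P\rightsquigarrow\bB$ factorises it through $(u_P,1)$ exactly when
\begin{equation}\label{eq:transpose}
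Fi=Gi,\qquad F_i=\gamma_i,\qquad F_{ij}\pair{s_f\gamma_i,1}=Gf .
\end{equation}
We must show that there is exactly one such $F$.

\textbf{The data exist uniquely}. Naturality of $\gamma$ says that $\gamma_j\tau(Gf)=(Pf)\gamma_i$. Taking restrictions in $\C$ gives $\rs{Gf}=\rs{(Pf)\gamma_i}=\rs{s_f\gamma_i}$. For $e\in\O(i)$, the map $Ge$ is a restriction idempotent of $\Phi\bB$, and so equals $\eta\rs{Ge}=\eta(Pe)^{\gamma_i}$. By~\eqref{eq:idem},
\[
G(fe)=Gf\ast Ge=(Gf)(Pe)^{\gamma_i}.
\]
So $f\mapsto Gf$ is $P^{\gamma_i}$-equivariant, and Proposition~\ref{prop:germs}(ii) gives a unique $F_{ij}$ satisfying~\eqref{eq:transpose}. Thus $F(s_f\gamma_iy,y)=(Gf)y$ for every element $y$ of $B_{Gi}$.

\textbf{The axioms hold}. Taking $f=1_i$ gives~\eqref{F2}. For the other two we may assume, as in the preceding proof, that $a=s_f\gamma_iy$ and $b=s_g\tau a$. Then $F(a,y)=(Gf)y$. This has source $y\,\rs{(Gf)y}=y\bar a$, and its target $y'=\tau(Gf)y$ satisfies $\gamma_jy'=(Pf)\gamma_iy=\tau a$. This proves~\eqref{F1}. It also shows that $b=s_g\gamma_jy'$, so that by~\eqref{eq:rule},
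\[
F(b\cdot a,y)=G(gf)y=(Gg\ast Gf)y=(Gg)y'\cdot(Gf)y=F(b,y')\cdot F(a,y).
\]
This is~\eqref{F3}.
\end{proof}

\subsection{The fixpoints}

The \emph{fixpoints} of an adjunction are the objects at which its unit or counit is invertible.

\begin{Prop}\label{prop:unit}
The unit at $P\colon\A\to\C$ is invertible if and only if $P$ lies in $\hcon$.
\end{Prop}
\begin{proof}
Necessity follows from Proposition~\ref{prop:Phi}. Conversely, let $P$ lie in $\hcon$. We must show that $f\mapsto s_f$ is a bijection from $\A(i,j)$ to the set of partial sections of $\sigma\colon E_{ij}\to Pi$. The map $P\colon\O(i)\to\O(Pi)$ is an order isomorphism, so it sends $\psi_{fg}=\bigvee_{h\le f,g}\bar h$ to $\varphi_{fg}$. Note that
\begin{equation}\label{eq:psi}
\textstyle f\psi_{fg}=\bigvee_{h\le f,g}h=g\psi_{fg}.
\end{equation}

If $s_f=s_g$, then $\varphi_{ff}=\varphi_{fg}=\varphi_{gg}$. So $\bar f=\psi_{fg}=\bar g$, and $f=g$ by~\eqref{eq:psi}.

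Now let $t$ be a partial section, put $e_f=\rs{p_ft}$, and let $\theta_f\in\O(i)$ satisfy $P\theta_f=e_f$. Since $\sigma t=\bar t$, we obtain from~\eqref{eq:local} that $te_f=s_fe_f=s_{f\theta_f}$ and $\theta_f\theta_g\le\psi_{fg}$. By~\eqref{eq:psi} and Lemma~\ref{lem:compat}, the join $m=\bigvee_ff\theta_f$ exists in $\A$. As $u_P$ is monotone, $t=\bigvee_fs_{f\theta_f}\le s_m$. But also $\rs{s_m}=P\rs m=\bigvee_fP\rs{f\theta_f}=\bar t$, and so $t=s_m$.
\end{proof}

\begin{Prop}\label{prop:counit}
The counit $\varepsilon\colon\Psi\Phi\bA\rightsquigarrow\bA$ is invertible if and only if $\bA$ is source-\'etale.
\end{Prop}
\begin{proof}
By~\eqref{eq:transpose}, $\varepsilon$ is the identity on components and on objects of objects. A cofunctor of this kind is just a family of maps between the objects of arrows which commutes with $\sigma$, $\tau$, $\eta$ and $\mu$, and such cofunctors compose componentwise. So $\varepsilon$ is invertible exactly when each $\varepsilon_{ij}\colon E_{ij}\to A_{ij}$ is. In that case $\bA$ is source-\'etale, because $\Psi\Phi\bA$ is.

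Conversely, suppose that $\sigma\colon A_{ij}\to A_i$ is a join of partial isomorphisms $q_n$ with partial inverses $t_n$. These are partial sections by Lemma~\ref{lem:local}(i). For any partial section $t$ of $\sigma$ and any $e\in\O(A_i)$, we have $\varepsilon_{ij}s_t=t$ by~\eqref{eq:transpose}, and $s_{te}=s_te$ by equivariance and~\eqref{eq:idem}. Now $q_nt\le\sigma t\le1$ is a restriction idempotent, and $t_nq_nt=\rs{q_n}\,t=tq_nt$. Hence
\begin{equation}\label{eq:agree}
s_{t_n}q_nt=s_tq_nt .
\end{equation}
Taking $t=t_m$ and precomposing with $q_m$ gives
\[
s_{t_n}q_n\rs{q_m}=s_{t_m}q_n\rs{q_m}=s_{t_m}q_m\rs{q_n}.
\]
So by Lemma~\ref{lem:compat}, with $e_n=\rs{q_n}$, we may form $\delta=\bigvee_ns_{t_n}q_n\colon A_{ij}\to E_{ij}$. Then $\varepsilon_{ij}\delta=\bigvee_nt_nq_n=1$. By~\eqref{eq:agree}, we also have
\[
\textstyle\delta\varepsilon_{ij}s_t=\delta t=\bigvee_ns_tq_nt=s_t\sigma t=s_t
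\]
for all $t$, and so $\delta\varepsilon_{ij}=1$.
\end{proof}

Every adjunction restricts to an equivalence between its two full subcategories of fixpoints. Combining Theorem~\ref{thm:adj} with Propositions~\ref{prop:Phi}, \ref{prop:Psi}, \ref{prop:unit} and~\ref{prop:counit}, we therefore obtain both theorems of the introduction.

\begin{Thm}
Let $\C$ be a join restriction category with local glueings. The adjunction $\Psi\dashv\Phi$ restricts on its fixpoints to an equivalence
\[
\parte\simeq\hcon .
\]
Both $\Psi$ and $\Phi$ take values in the fixpoints. Thus $\hcon$ is reflective in $\rcat$, and $\parte$ is coreflective in $\partc$.
\end{Thm}

\begin{Rk}
The restrictions of the maps $h\le f,g$ are exactly the $e\le\bar f\bar g$ with $fe=ge$. So our atlas $\varphi$ is the one used in~\cite[Section~5.3]{CG}, and by~\eqref{eq:rule} the multiplication is also the same. The theorem therefore concerns the very functors to which the applications in~\cite{CG} refer. Moreover, all the atlases above are indexed by hom-sets. So the proof applies unchanged to locally small $\A$, if one allows a class of components and a global choice of glueings.
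\end{Rk}

\begin{thebibliography}{99}

\bibitem{Ag} M.~Aguiar, \emph{Internal categories and quantum groups}, PhD thesis, Cornell University, 1997.

\bibitem{CCG} J.~R.~B.~Cockett, G.~S.~H.~Cruttwell and J.~D.~Gallagher, Differential restriction categories, \emph{Theory Appl. Categ.} 25 (2011), 537--613.

\bibitem{CG} R.~Cockett and R.~Garner, Generalising the \'etale groupoid--complete pseudogroup correspondence, arXiv:2004.09699. Numbering refers to the version of April 2020.

\bibitem{CL} J.~R.~B.~Cockett and S.~Lack, Restriction categories I: categories of partial maps, \emph{Theoret. Comput. Sci.} 270 (2002), 223--259.

\bibitem{Ex} R.~Exel, Inverse semigroups and combinatorial $C^*$-algebras, \emph{Bull. Braz. Math. Soc.} 39 (2008), 191--313.

\bibitem{FS} M.~P.~Fourman and D.~S.~Scott, Sheaves and logic, in \emph{Applications of sheaves}, Lecture Notes in Math. 753, Springer, 1979, 302--401.

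\bibitem{Gr} M.~Grandis, Cohesive categories and manifolds, \emph{Ann. Mat. Pura Appl.} 157 (1990), 199--244.

\bibitem{HM} P.~J.~Higgins and K.~C.~H.~Mackenzie, Duality for base-changing morphisms of vector bundles, modules, Lie algebroids and Poisson structures, \emph{Math. Proc. Cambridge Philos. Soc.} 114 (1993), 471--488.

\bibitem{Ku} G.~Kudryavtseva, Relating ample and biample topological categories with Boolean restriction and range semigroups, arXiv:2410.22181.

\bibitem{La} M.~V.~Lawson, An adjunction between a category of complete restriction monoids and a category of \'etale categories, arXiv:2303.05188.

\bibitem{LL} M.~V.~Lawson and D.~H.~Lenz, Pseudogroups and their \'etale groupoids, \emph{Adv. Math.} 244 (2013), 117--170.

\bibitem{MdC} N.~Machado and G.~G.~de~Castro, \'Etale categories, restriction semigroups, and their operator algebras, arXiv:2211.07618.

\bibitem{MR} D.~Matsnev and P.~Resende, \'Etale groupoids as germ groupoids and their base extensions, arXiv:0807.3916.

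\bibitem{Res} P.~Resende, \emph{Lectures on \'etale groupoids, inverse semigroups and quantales}, lecture notes, 2006.

\end{thebibliography}
\end{document}
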